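\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sgn}{\mathrm{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title{Discrepancy theory and Oda's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oda's conjecture predicts that smooth lattice polytopes are normal. An arbitrary lattice polytope of dimension $d$ becomes normal after dilation by $d-1$, and a factor linear in $d$ is needed even when edge directions and facet normals pair to at most $2$. We show that smoothness saves a power of $d$. If these pairings are bounded, then a smooth polytope with any number of facets is normal once its edges have length $d^{6/7+o(1)}$. The same bound gives surjectivity of the multiplication map for two ample line bundles. The proof combines partial colouring at one vertex with corrections drawn from many others.
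\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective toric variety of dimension $d\geq 2$, and let $L$ and $L'$ be ample line bundles on $X$. Oda \cite{O} asked whether the multiplication map
\begin{equation}
\label{eq:mult}
H^0(X,L)\otimes H^0(X,L')\to H^0(X,L\otimes L')
\end{equation}
is always surjective. If it is, then every smooth lattice polytope $P$ is \emph{normal}: each lattice point of $kP$ is a sum of $k$ lattice points of $P$. Surjectivity is known for surfaces \cite{F,HNPS} and for towers of projective bundles \cite{I,CLL}. Normality was recently established in dimension three; see \cite{CL} for a proof and its history, and \cite{HHM} for a survey of the problem.

In high dimension it is natural to ask how long the edges of $P$ must be before normality can be guaranteed. The dilate $cP$ is normal for $c\geq d-1$ \cite{EW,BGT}. Gubeladze \cite{G} proved that $P$ is normal when all of its edges have lattice length at least $4d(d+1)$, and Haase and Hofmann \cite{HH} lowered this to $2d(d+1)$. These theorems hold for all lattice polytopes, and in that generality no bound can be sublinear in $d$. Oda's conjecture says that for smooth polytopes the right bound is $1$.

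We do not settle Oda's conjecture. We prove that smoothness gives a bound sublinear in $d$, provided that the pairings between edge directions and facet normals are not too large. There is no restriction on the Picard number, the combinatorial type or the size of the polytope.

\subsection{Slope and long edges}

Let $\Sigma$ be the fan of $X$, and let $\nu_1,\ldots,\nu_m$ be the primitive generators of its rays. The generators of any maximal cone form a lattice basis.

\begin{definition}
The \emph{slope} $\Delta$ of $X$ is the largest absolute value of a coordinate of some $\nu_f$ in the basis given by some maximal cone.
\end{definition}

If $P$ is a polytope with normal fan $\Sigma$, then $\Delta$ is the maximum of $|\langle u,\nu\rangle|$ over primitive edge directions $u$ and primitive facet normals $\nu$. In this form the definition applies to any lattice polytope. Throughout the paper we put
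\begin{equation}
\label{eq:ell}
\ell=C\,d^{6/7}(\Delta\log d)^{9/7},
\end{equation}
where $C$ is an absolute constant, fixed in Section \ref{sec:parameters}.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective toric variety of dimension $d$ and slope $\Delta$, and suppose that $\ell\leq d$. If $L$ and $L'$ have degree at least $\ell$ on every invariant curve, then the map \eqref{eq:mult} is surjective. In particular, a smooth polytope of dimension $d$ and slope $\Delta$ is normal if all of its edges have lattice length at least $\ell$.
\end{theorem}

\begin{corollary}
\label{cor:dilate}
Let $P$ be any smooth lattice polytope of dimension $d$ and slope $\Delta$. Then $cP$ is normal for every integer $c\geq C\,d^{6/7}(\Delta\log d)^{9/7}$.
\end{corollary}

\begin{remark}
We have $\ell=o(d)$ whenever $\Delta=o(d^{1/9}/\log d)$. For much larger slopes our results give nothing beyond the known bounds. We have not tried to optimize the exponents.
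\end{remark}

\subsection{Rounding}

Theorem \ref{thm:main} follows from a statement about the fan alone. Call two maximal cones \emph{adjacent} if they share a wall. Let $\dist(\sigma,f)$ be the least number of steps between adjacent cones needed to get from $\sigma$ to a cone containing $\nu_f$. In the polytope, this is the number of edges on a shortest path from a vertex to a facet. Write $M$ for the character lattice of $X$.

\begin{theorem}
\label{thm:round}
Let $X$ be as in Theorem \ref{thm:main}. Let $\mu$ be any probability distribution on the maximal cones of $\Sigma$, and put
$$t_f=\sum_\sigma\mu(\sigma)\,\dist(\sigma,f).$$
For every $p\in M_\bR$ there is a $y\in M$ such that
$$|\langle y-p,\nu_f\rangle|<1+\ell\,t_f\qquad\text{for } f=1,\ldots,m.$$
\end{theorem}

The constant $1$ on the right is essential for the application: an integer greater than $-1$ is nonnegative.

The proof has two parts. We first round $p$ in the coordinates of one well-chosen vertex, using the partial colouring method of Beck \cite{B}, Spencer \cite{S}, and Lovett and Meka \cite{LM}. There may be exponentially many facets, but few of them have small $t_f$, and the rounding succeeds on all but a small set $V$ of facets. The set $V$ is known in advance. This allows us to prepare lattice vectors, built from edges at other vertices, that can cancel whatever error arises on $V$. Preparing such corrections beforehand is the idea of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

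\subsection{Examples}

\begin{example}
Smoothness cannot be dropped. Let $n$ be divisible by $4$, and consider the lattice $\bZ^n\cup(\bZ+\frac12)^n$. Let $P$ be the convex hull of the standard basis vectors, a simplex of dimension $n-1$. Its primitive edge directions are the $e_i-e_j$ and its primitive facet normals are the functions $2x_i$, so its slope is $2$. The point $(\frac12,\ldots,\frac12)$ lies in $\frac n2P$, while every lattice point of $\frac n4P$ has integer coordinates. Thus $\frac n4P$ is not normal.
\end{example}

\begin{example}
Suppose that every point of $P$ is within lattice distance $W$ of every facet. A primitive edge direction is a difference of two points of $P$, so $\Delta\leq W$. For smooth polytopes with bounded $W$, a dilation factor $d^{6/7+o(1)}$ therefore suffices. The previous example has $W=2$.
\end{example}

\begin{example}
Bounded slope is much weaker than a bound on the minors of the matrix of facet normals. The permutohedron has slope $1$, although it has $2^{d+1}-2$ facets and every invertible $d\times d$ matrix of zeros and ones occurs among its normals. The slope of a product is the largest slope of a factor. Blowing up any number of disjoint invariant subvarieties of codimension two multiplies the slope by at most $4$, since each new ray is a sum of two old rays and each new edge direction is a difference of two old ones.
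\end{example}

\subsection{Notation and conventions}

We work over any field. Logarithms are natural, and constants implied by $O(\cdot)$ are absolute and independent of $C$. We call the elements of $\{1,\ldots,m\}$ \emph{indices}, and identify a maximal cone $\sigma$ with the set of the $d$ indices of its rays. We say that $\sigma$ \emph{omits} $f$ if $f\notin\sigma$.

\section{Review of smooth polytopes}

For the standard facts in this section we refer to \cite{CLS}.

\subsection{Facet coordinates}

We embed $M$ in $\bZ^m$, and $M_\bR$ in $\bR^m$, by setting $u_f=\langle u,\nu_f\rangle$. For each maximal cone $\sigma$, smoothness provides a basis $\{u^{\sigma,i}\}_{i\in\sigma}$ of $M$ with
$$u^{\sigma,i}_j=\delta_{ij}\quad (j\in\sigma),\qquad\qquad |u^{\sigma,i}_f|\leq\Delta\quad(f\notin\sigma).$$
In particular, a point of $M_\bR$ belongs to $M$ as soon as its coordinates indexed by $\sigma$ are integers.

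The quotient $\bZ^m/M$ is the free abelian group $\Pic(X)$. For a line bundle $L$, let $A_L\subset\bR^m$ be the corresponding coset of $M_\bR$, and let $P_L=A_L\cap\bR^m_{\geq0}$. The integer points of $P_L$ index a basis of $H^0(X,L)$, and multiplication of sections is addition of points. So \eqref{eq:mult} is surjective if and only if for every integer point $z\in P_{L\otimes L'}$ there is an integer point $y\in A_L$ with $0\leq y\leq z$.

Let $v^\sigma(L)$ be the point of $A_L$ whose coordinates indexed by $\sigma$ vanish. We have $v^\sigma(L\otimes L')=v^\sigma(L)+v^\sigma(L')$. A line bundle is ample if and only if it has positive degree on every invariant curve. In that case the $v^\sigma(L)$ are the vertices of $P_L$, and $v^\sigma(L)_f>0$ for $f\notin\sigma$. The edges of $P_L$ join the vertices of adjacent cones, and their lattice lengths are the degrees of $L$ on the invariant curves.

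\subsection{Distance to a facet}

The next observation is the one used by Kleinschmidt and Onn \cite{KO} to bound diameters of lattice polytopes.

\begin{lemma}
\label{lem:dist}
If $L$ has degree at least $\ell$ on every invariant curve, then $v^\sigma(L)_f\geq\ell\,\dist(\sigma,f)$ for all $\sigma$ and $f$.
\end{lemma}

\begin{proof}
If $f\notin\sigma$, then $v^\sigma(L)$ does not minimize the $f$th coordinate on $P_L$, so this coordinate decreases along some edge. It decreases by a positive integer multiple of the length of the edge, hence by at least $\ell$. Repeating this, we reach a cone containing $f$ in at most $v^\sigma(L)_f/\ell$ steps.
\end{proof}

\section{Review of discrepancy theory}

We use the following form of the partial colouring lemma.

\begin{theorem}[Lovett--Meka \cite{LM}]
\label{thm:LM}
Let $\{c_f\}$ be finitely many vectors in $\bR^n$, and let $\lambda_f\geq0$ satisfy $\sum_f e^{-\lambda_f^2/16}\leq n/16$. For every $x\in[0,1]^n$ there is an $x'\in[0,1]^n$, with at least $n/2$ coordinates in $\{0,1\}$, such that $|\langle x'-x,c_f\rangle|\leq\lambda_f\|c_f\|_2$ for all $f$.
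\end{theorem}

In \cite{LM} the cube is $[-1,1]^n$, and half of the coordinates are brought within an arbitrarily small $\delta$ of $\pm1$. The statement above follows by rescaling and compactness.

We also need two tail bounds; see \cite{H} and \cite[Theorem 4.4]{MU}. If $Z$ is a sum of at most $n$ independent random variables, each confined to an interval of length $\Delta$, then
\begin{equation}
\label{eq:hoeffding}
\Pr\big(|Z-\mathrm{E}Z|\geq x\big)\leq 2\exp\big(-2x^2/(n\Delta^2)\big).
\end{equation}
If $Z$ is a sum of independent random variables with values in $\{0,1\}$, then
\begin{equation}
\label{eq:chernoff}
\Pr(Z\geq x)\leq 2^{-x}\qquad\text{whenever } x\geq 6\,\mathrm{E}Z.
\end{equation}

\section{Rounding at one vertex}

In this section and the next we fix $X$ and $\mu$ as in Theorem \ref{thm:round}.

\subsection{Parameters}
\label{sec:parameters}

Put $s_f=\ell\,t_f$, $g=d/\ell\geq1$ and $\Lambda=\log d$. Then \eqref{eq:ell} reads
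$$\ell=C^7g^6\Delta^9\Lambda^9.$$
We will use the following quantities:
$$
\begin{array}{ll}
D=10^6g\Delta^2\Lambda, & G=16gD^2=O(g^3\Delta^4\Lambda^2),\\[3pt]
T=12\Delta\Lambda, & R=\lceil16g\Delta TG\rceil=O(g^4\Delta^6\Lambda^3),\\[3pt]
\eta=1/(12\Lambda),\qquad & h=\lceil2000(g\Delta/\eta)^2\Lambda^3\rceil=O(g^2\Delta^2\Lambda^5).
\end{array}
$$
Each of $\Delta G$, $TRh$ and $gT^2R$ is $O(g^6\Delta^9\Lambda^9)$. We fix the absolute constant $C$ so large that
\begin{equation}
\label{eq:small}
\max\{\Delta G,\ TRh,\ gT^2R\}\leq\ell/100.
\end{equation}
It follows that $D$, $T$ and $\Delta Rh$ are also at most $\ell/100$, and that $d\geq\ell\geq100$.

\subsection{Counting nearby facets}

If $\sigma$ omits $f$ then $\dist(\sigma,f)\geq1$. For a cone drawn from $\mu$ we therefore have
\begin{equation}
\label{eq:omit}
\Pr(f\notin\sigma)\leq t_f.
\end{equation}
In particular, if $s_f=0$ then every cone in the support of $\mu$ contains $f$.

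\begin{lemma}
\label{lem:count}
\begin{enumerate}
\item At most $2d$ indices $f$ have $s_f\leq\ell/2$.
\item If $0<a\leq\ell/2$, then
$$\sum_{f\,:\,s_f>a}d^{-10(s_f/a)^2}\leq\frac18.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:omit}, an index with $s_f\leq\ell/2$ belongs to $\sigma$ with probability at least $1/2$. Since $\sigma$ has $d$ elements, this proves (1).

Let $r\geq1$ be an integer. If $s_f\leq(r+1)\ell/2$, then $\dist(\sigma,f)\leq r+1$ with probability at least $1/2$, by Markov's inequality. Each cone is adjacent to exactly $d$ others, so for a fixed $\sigma$ at most $d(d+1)^{r+1}$ indices have $\dist(\sigma,f)\leq r+1$. Hence at most $2d(d+1)^{r+1}\leq d^{2r+4}$ indices have $s_f\leq(r+1)\ell/2$.

The indices with $r\ell/2<s_f\leq(r+1)\ell/2$ thus contribute at most $d^{2r+4-10r^2}\leq d^{-4r}$ to the sum in (2). Those with $a<s_f\leq\ell/2$ contribute at most $2d^{-9}$. The total is less than $1/8$.
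\end{proof}

\begin{definition}
A maximal cone $\sigma$ is \emph{good} if $\mu(\sigma)>0$ and, for every $0<a\leq\ell/2$, it omits at most $4ga$ indices $f$ with $s_f\leq a$.
\end{definition}

\begin{lemma}
\label{lem:good}
A cone drawn from $\mu$ is good with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $Z(\sigma)$ be the sum of $1/s_f$ over the indices $f\notin\sigma$ with $0<s_f\leq\ell/2$. By \eqref{eq:omit} and Lemma \ref{lem:count}(1), we have $\mathrm{E}Z\leq2d/\ell=2g$. So $Z\leq4g$ with probability at least $1/2$. A cone in the support of $\mu$ with $Z\leq4g$ is good.
\end{proof}

\subsection{Approximate rounding}

At a good cone we can round with acceptable error on all indices except the few omitted ones with $s_f<D$.

\begin{proposition}
\label{prop:approx}
Let $\sigma$ be good and let $p\in M_\bR$. There is a $y\in M$ such that
\begin{enumerate}
\item $y_i\in\{\lfloor p_i\rfloor,\lceil p_i\rceil\}$ for $i\in\sigma$;
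\item $|y_f-p_f|\leq\frac14\max(s_f,D)$ for $f\notin\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We move $p$ within $M_\bR$, keeping its $i$th coordinate between $\lfloor p_i\rfloor$ and $\lceil p_i\rceil$ for each $i\in\sigma$. Call $i\in\sigma$ \emph{live} if that coordinate is not yet an integer. Among the coordinates indexed by $\sigma$, only live ones will be changed. Put $n_0=3\cdot10^9g^2\Delta^2\Lambda$.

Suppose that there are $n\geq n_0$ live indices. For $f\notin\sigma$ let $c_f\in\bR^n$ have entries $u^{\sigma,i}_f$, with $i$ live, so that $\|c_f\|_2\leq\Delta\sqrt n$. Changing the live coordinates by a vector $x$ changes the $f$th coordinate by $\langle x,c_f\rangle$. Let $a=n/(128g)$, which is at most $\ell/128$ because $n\leq d$. Set
$$\lambda_f=0\quad\text{if }s_f\leq a,\qquad\qquad\lambda_f=\sqrt{160\Lambda}\;s_f/a\quad\text{if }s_f>a.$$
Since $\sigma$ is good, Lemma \ref{lem:count}(2) gives
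$$\sum_{f\notin\sigma}e^{-\lambda_f^2/16}\leq4ga+\frac18=\frac n{32}+\frac18\leq\frac n{16}.$$
Apply Theorem \ref{thm:LM} to the fractional parts of the live coordinates. At least half of them become integers, and each coordinate $f\notin\sigma$ changes by at most
$$\lambda_f\Delta\sqrt n\leq1664\,g\Delta\sqrt{\Lambda/n}\;s_f.$$
Repeat this until fewer than $n_0$ indices are live. Each value of $n$ is at most half of the previous one, so the sum of $n^{-1/2}$ over all steps is at most $4n_0^{-1/2}$. The total change in the $f$th coordinate is therefore at most $6656\,(3\cdot10^9)^{-1/2}s_f\leq s_f/8$.

Now round the remaining live coordinates up or down, independently and with mean change zero. We have $D^2\geq320\,n_0\Delta^2\Lambda$. By \eqref{eq:hoeffding}, the $f$th coordinate changes by more than $\frac18\max(s_f,D)$ with probability at most
$$2d^{-10\max(s_f/D,\,1)^2}.$$
By Lemma \ref{lem:count} these probabilities sum to at most $2(2d^{-9}+\frac18)<1$. So some outcome $y$ satisfies (1) and (2). Its coordinates indexed by $\sigma$ are integers, so $y\in M$.
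\end{proof}

\subsection{Short signed sums}

Let $\sigma$ be a maximal cone. Call a subset $S\subset\sigma$ \emph{dependent at $\sigma$} if there is a nonzero vector
$$w=\sum_{i\in S}\epsilon_iu^{\sigma,i},\qquad\epsilon_i\in\{0,\pm1\},$$
with $|w_f|\leq\eta s_f$ for all $f\notin\sigma$. Otherwise call $S$ \emph{independent at $\sigma$}. This is an approximate version of the notion of a dissociated set in additive combinatorics \cite{TV}. The following proof is Beck's pigeonhole argument \cite{B}.

\begin{proposition}
\label{prop:signed}
If $\sigma$ is good, then every set that is independent at $\sigma$ has fewer than $h$ elements.
\end{proposition}

\begin{proof}
It suffices to show that any $S\subset\sigma$ with exactly $h$ elements is dependent. For $U\subset S$ put $w(U)=\sum_{i\in U}u^{\sigma,i}$. Let $a=\Delta\sqrt{20h\Lambda}/\eta$. The definition of $h$ gives $4ga\Lambda\leq0.4\,h$, and in particular $a\leq\ell/2$.

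For a uniformly random $U$, the bound \eqref{eq:hoeffding} gives
$$\Pr\big(|w(U)_f-\tfrac12w(S)_f|>\tfrac12\eta s_f\big)\leq2d^{-10(s_f/a)^2}.$$
By Lemma \ref{lem:count}(2), at least $\frac34\cdot2^h$ subsets $U$ avoid these events for all $f\notin\sigma$ with $s_f>a$.

There are at most $4ga$ other indices $f\notin\sigma$. At each of them $w(U)_f$ takes at most $h\Delta+1\leq d$ values. Since
$$d^{4ga}\leq e^{0.4h}<\tfrac34\cdot2^h,$$
two of our subsets $U\neq U'$ agree at all these indices. The vector $w(U)-w(U')$ shows that $S$ is dependent.
\end{proof}

\section{Corrections from other vertices}

\subsection{Sampling and averaging}

If we condition $\mu$ on an event of probability at least $1/2$, we get a distribution $\mu'\leq2\mu$. By Lemma \ref{lem:good} we may condition in this way on being good. By \eqref{eq:omit} we may instead condition on containing a set $S$ of indices, provided that $\sum_{i\in S}s_i\leq\ell/2$.

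\begin{lemma}
\label{lem:sample}
Draw $n$ cones independently from a distribution $\mu'\leq2\mu$. With probability at least $3/4$, every index $f$ is omitted by at most $\max(3\Lambda,\,12nt_f)$ of them.
\end{lemma}

\begin{proof}
The bound is automatic if $t_f>1/2$. There are at most $2d$ other indices. The expected number of cones omitting $f$ is at most $2nt_f$, so by \eqref{eq:chernoff} the bound fails at $f$ with probability at most $2^{-3\Lambda}\leq d^{-2}$. Finally $2/d\leq1/4$.
\end{proof}

The next lemma lets us prescribe a few coordinates of a real point while hardly disturbing the rest.

\begin{lemma}
\label{lem:preset}
Let $H$ be a set of indices with $\sum_{i\in H}s_i\leq\ell/2$ and $\Delta|H|\leq\ell/8$. For every $\theta\in[-1,1]^H$ there is a $u\in M_\bR$ with $u_i=\theta_i$ for $i\in H$ and $|u_j|\leq s_j/4$ for $j\notin H$.
\end{lemma}

\begin{proof}
Draw $\tau$ from $\mu$ conditioned on $H\subset\tau$, and let $u$ be the expectation of $\sum_{i\in H}\theta_iu^{\tau,i}$. For $j\notin H$, the $j$th coordinate of this sum vanishes unless $\tau$ omits $j$, and it is always at most $\Delta|H|$ in absolute value. So $|u_j|\leq2t_j\Delta|H|\leq s_j/4$.
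\end{proof}

\subsection{Correctors}

Fix a good cone $\sigma$, and put
$$V=\{f\notin\sigma\mid s_f<D\},\qquad\qquad\Gamma=V\times\{\pm1\}\times\{1,\ldots,\lceil D\rceil\}.$$
We have $|V|\leq4gD$ and $|\Gamma|\leq G$. For $\gamma=(f,\epsilon,k)\in\Gamma$, let $e^\gamma\in\bZ^m$ be $\epsilon$ times the $f$th standard basis vector. We would like to correct errors on $V$ by adding the vectors $e^\gamma$, but they do not lie in $M$. We replace them with vectors that do.

\begin{proposition}
\label{prop:correct}
There are a set $H\subset\sigma$ and vectors $b^\gamma\in M$, for $\gamma\in\Gamma$, such that:
\begin{enumerate}
\item $H$ satisfies the hypotheses of Lemma \ref{lem:preset}, and $s_i>0$ for $i\in H$;
\item $\sum_\gamma|b^\gamma_i|\leq1$ for $i\in H$;
\item $\sum_\gamma|b^\gamma_j-e^\gamma_j|\leq s_j/2$ for $j\notin H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Our first approximation to $b^\gamma$ will be an edge direction at a random vertex. Its entries may be too large on the set
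$$I=\{i\mid0<s_i<T\},$$
so we begin by building vectors that move such entries into $H$, one unit at a time.

\emph{Step 1: the set $H$.} By Lemmas \ref{lem:good} and \ref{lem:sample} there are good cones $\sigma_1,\ldots,\sigma_R$ such that each index $j$ is omitted by at most $\max(3\Lambda,12Rt_j)$ of them. Let
$$I^*=I\cap\sigma\cap\sigma_1\cap\cdots\cap\sigma_R,\qquad\qquad J=I\setminus I^*.$$
All of these cones are good, so $|J|\leq4gT(R+1)$.

For $r=1,\ldots,R$ in turn, let $S_r$ be a maximal subset of $I^*\setminus(S_1\cup\cdots\cup S_{r-1})$ that is independent at $\sigma_r$. It may be empty. Put $H=S_1\cup\cdots\cup S_R$. Proposition \ref{prop:signed} gives $|H|\leq Rh$. By \eqref{eq:small}, we have $\Delta|H|\leq\ell/100$ and
\begin{equation}
\label{eq:mass}
\sum_{j\in H\cup J\cup V}s_j\leq TRh+4gT^2(R+1)+4gD^2\leq\ell/2.
\end{equation}
This proves (1).

Let $i\in I^*\setminus H$ and $1\leq r\leq R$. By maximality $S_r\cup\{i\}$ is dependent at $\sigma_r$, and any vector witnessing this has nonzero $i$th coordinate. So there is a $w^{i,r}\in M$ with the following entries:
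\begin{itemize}
\item $1$ at $i$, entries in $\{0,\pm1\}$ on $S_r$, and $0$ on the rest of $\sigma_r$;
\item at most $\min(\eta s_j,\,h\Delta)$ in absolute value at each $j\notin\sigma_r$.
\end{itemize}
Consider any family $\mathcal W$ of these vectors in which each $r$ occurs at most once. If $j\notin I^*$, then $w^{i,r}_j=0$ unless $\sigma_r$ omits $j$. Hence
\begin{equation}
\label{eq:w}
\sum_{w\in\mathcal W}|w_j|\leq\max\big(3\Lambda\,\eta s_j,\ 12Rt_j\,h\Delta\big)\leq s_j/4\qquad\text{for }j\notin I^*.
\end{equation}

\emph{Step 2: edges at random vertices.} For each $\gamma\in\Gamma$, independently draw a cone $\tau_\gamma$ from $\mu$ conditioned on containing $H\cup J\cup V$. By \eqref{eq:mass} this distribution is at most $2\mu$. Lemma \ref{lem:count}(1) gives $|I|\leq2d$, so the expected size of $I\setminus\tau_\gamma$ is at most $2\sum_{i\in I}t_i\leq4gT$. By Markov's inequality and Lemma \ref{lem:sample}, we may fix the cones so that
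\begin{itemize}
\item $\sum_\gamma|I\setminus\tau_\gamma|\leq16gTG$;
\item each index $j$ is omitted by at most $\max(3\Lambda,12Gt_j)$ of the $\tau_\gamma$.
\end{itemize}
For $\gamma=(f,\epsilon,k)$ put $a^\gamma=\epsilon\,u^{\tau_\gamma,f}\in M$. The difference $a^\gamma-e^\gamma$ vanishes on $\tau_\gamma$, and its entries are at most $\Delta$ in absolute value. In particular it vanishes on $H\cup J$, and at every $j$ with $s_j=0$. If $s_j\geq T$, then
$$\sum_\gamma|a^\gamma_j-e^\gamma_j|\leq\Delta\max(3\Lambda,12Gt_j)\leq s_j/4.$$
Every index outside $I^*$ lies in $J$, or has $s_j=0$, or has $s_j\geq T$. Therefore
\begin{equation}
\label{eq:a}
\sum_\gamma|a^\gamma_j-e^\gamma_j|\leq s_j/4\qquad\text{for }j\notin I^*.
\end{equation}
The vectors $e^\gamma$ vanish on $I^*$, because $I^*\subset\sigma$. So the $a^\gamma$ vanish on $H$, and
\begin{equation}
\label{eq:units}
\sum_\gamma\ \sum_{i\in I^*\setminus H}|a^\gamma_i|\leq16g\Delta TG\leq R.
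\end{equation}

\emph{Step 3: moving the remaining entries into $H$.} By \eqref{eq:units} we can choose pairwise disjoint sets $Q(\gamma,i)\subset\{1,\ldots,R\}$ of size $|a^\gamma_i|$, for $\gamma\in\Gamma$ and $i\in I^*\setminus H$. Define
$$b^\gamma=a^\gamma-\sum_{i\in I^*\setminus H}\sgn(a^\gamma_i)\sum_{r\in Q(\gamma,i)}w^{i,r}.$$
An index of $H$ belongs to exactly one $S_r$. That value of $r$ is used at most once, and the vectors $w^{i,r'}$ with $r'\neq r$ vanish on $S_r$. This proves (2). On $I^*\setminus H$ both $b^\gamma$ and $e^\gamma$ vanish, so (3) holds there. Outside $I^*$, (3) is the sum of \eqref{eq:w} and \eqref{eq:a}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:round} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Let $p\in M_\bR$, and keep the notation of Proposition \ref{prop:correct}. We must find $y\in M$ with $|y_j-p_j|<1+s_j$ for all $j$.

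We first make room for the correctors. For $i\in H$, put $p^*_i=\lfloor p_i\rfloor+1$ if $b^\gamma_i=-1$ for some $\gamma$, and $p^*_i=\lfloor p_i\rfloor$ otherwise. By Lemma \ref{lem:preset}, these are the coordinates on $H$ of a point $p^*\in M_\bR$ with
$$|p^*_j-p_j|\leq s_j/4\qquad\text{for }j\notin H.$$
Apply Proposition \ref{prop:approx} to $\sigma$ and $p^*$, and call the result $y^*\in M$. It agrees with $p^*$ on $H$.

For $f\in V$ we have $|y^*_f-p_f|\leq D/2$. So the integer $k_f=\lfloor p_f\rfloor-y^*_f$ satisfies $|k_f|\leq D$. Let $\Gamma'\subset\Gamma$ consist of the triples $(f,\sgn(k_f),k)$ with $f\in V$ and $1\leq k\leq|k_f|$, and set
$$y=y^*+\sum_{\gamma\in\Gamma'}b^\gamma\in M.$$
The vector $\sum_{\gamma\in\Gamma'}e^\gamma$ has entry $k_f$ at each $f\in V$ and vanishes elsewhere. We check the required inequality in four cases.
\begin{itemize}
\item If $j\in H$, then $y_j\in\{\lfloor p_j\rfloor,\lfloor p_j\rfloor+1\}$ by Proposition \ref{prop:correct}(2) and the choice of $p^*_j$. So $|y_j-p_j|\leq1<1+s_j$.
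\item If $j\in\sigma\setminus H$, then $|y_j-p_j|<s_j/4+1+s_j/2\leq1+s_j$.
\item If $j\in V$, then $|y_j-\lfloor p_j\rfloor|\leq s_j/2$, so $|y_j-p_j|<1+s_j$.
\item If $j\notin\sigma\cup V$, then $s_j\geq D$, and $|y_j-p_j|\leq s_j/4+s_j/4+s_j/2=s_j$.
\end{itemize}
The last three cases use Proposition \ref{prop:correct}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z$ be an integer point of $P_{L\otimes L'}$. Write it as a convex combination of vertices,
$$z=\sum_\sigma\mu(\sigma)\big(v^\sigma(L)+v^\sigma(L')\big),$$
and put $p=\sum_\sigma\mu(\sigma)v^\sigma(L)\in A_L$. Lemma \ref{lem:dist}, applied to $L$ and to $L'$, gives
$$\ell\,t_f\leq p_f\leq z_f-\ell\,t_f\qquad\text{for all }f.$$
Since $A_L$ is a translate of $M_\bR$ by an integer vector, Theorem \ref{thm:round} provides an integer point $y\in A_L$ with $|y_f-p_f|<1+\ell\,t_f$. Then $-1<y_f<z_f+1$ for all $f$, and so $0\leq y\leq z$. Thus \eqref{eq:mult} is surjective. Taking $L'=L^{\otimes k}$ for $k=1,2,\ldots$ shows that $P_L$ is normal.
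\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dilate}]
The polytope $cP$ has the same slope as $P$, and its edges have length at least $c\geq\ell$. If $\ell\leq d$ we apply Theorem \ref{thm:main}. Otherwise $c>d$, and $cP$ is normal by \cite{EW,BGT}.
\end{proof}

\end{document}
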